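\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\w}{\mathsf{w}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The contact process over an adaptive graph:\\ a threshold on every sparse network, and a square-root law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the contact process on a graph with~$n$ vertices that reacts to the infection: with rate~$\w$, each edge between a healthy and an infected vertex is detached from its infected end and reattached to a uniformly chosen vertex. We show that the epidemic threshold is then governed by the mean degree~$d$. For every~$\w>0$ and every initial graph, an infection with rate~$\lambda<1/(d+1)$ dies out in time~$O(n)$. Thus arbitrarily slow rewiring creates a threshold on scale-free networks, where the static process survives exponentially long at every positive infection rate. We also find the order of the threshold. For~$\w\ge1$ and large~$d$, on a class of initial graphs that includes all regular graphs as well as power-law configuration models, the extinction time from full occupancy is at most linear when~$\lambda$ is below a constant multiple of~$\sqrt{\w}/d$, and exponential when~$\lambda$ is above another. For fast rewiring this is far below the rate that a small outbreak needs in order to persist, and near the threshold the infection can only persist at density~$1-O(\w^{-1/4})$.
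\end{abstract}

\section{Introduction}

\subsection{The contact process on static and dynamical graphs}
In the contact process, each vertex of a graph is healthy or infected. An infected vertex recovers with rate~$1$, and transmits the infection along each of its edges with rate~$\lambda>0$. On a finite graph the infection disappears at a finite time~$\tau$, the \textit{extinction time}. For a sequence of graphs with~$n\to\infty$ vertices, the basic problem is to locate the threshold in~$\lambda$ between fast extinction and survival for a time exponential in~$n$.

On a static graph, the answer depends heavily on the structure of the graph. For the random regular graph, the threshold is the critical value for survival on the regular tree~\cite{ls,mv}. For configuration models with power-law degrees there is no threshold: vertices of high degree sustain the infection for an exponentially long time at every~$\lambda>0$~\cite{cd,mmvy}. The same happens whenever the degree distribution has no exponential moment~\cite{bnns}.

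The picture is similar when the graph evolves independently of the infection. Da Silva, Oliveira and Valesin~\cite{dsov} considered a random regular graph under edge switching. They proved exponentially long survival above the critical value of a local limit, the herds process, and showed that this value is smaller than the static one. Schapira and Valesin~\cite{sv} proved logarithmic extinction below it. On scale-free graphs with vertex updating, the threshold is still zero when the power-law exponent is less than four~\cite{jm}.

\subsection{The contact process with adaptive rewiring}
Here the graph moves \textit{because of} the infection. Let~$G_0$ be a graph on~$V=\{1,\ldots,n\}$; parallel edges are allowed and self-loops are not. Let~$\xi_t$ be the set of infected vertices at time~$t$. Call an edge \textit{healthy}, \textit{mixed} or \textit{infected} according to whether it has zero, one or two infected ends. Given~$\lambda,\w>0$, the Markov chain~$(G_t,\xi_t)_{t\ge0}$ has the following transitions:
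\begin{itemize}
\item recovery: each infected vertex becomes healthy with rate~$1$;
\item infection: each mixed edge infects its healthy end with rate~$\lambda$;
\item rewiring: for each mixed edge, with rate~$\w$, the healthy end~$x$ draws a \textit{target}~$z$ uniformly from~$V$. If~$z\neq x$, the edge becomes an edge between~$x$ and~$z$, and we say that it \textit{moves}. If~$z=x$, nothing happens.
\end{itemize}
This is known as the adaptive SIS or evoSIS model. It goes back to Gross, D'Lima and Blasius~\cite{gdb}, who drew the target uniformly among the healthy vertices. We call their rule \textit{selective rewiring}. The rule above, \textit{uniform rewiring}, is the one used in~\cite{bb,dy,jiang}, and it is in force unless we say otherwise.

The number of edges is conserved. Throughout,~$d\ge1$ is a real number and the graph has mean degree at most~$d$, that is, at most~$dn/2$ edges.

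\subsection{The threshold of the adaptive process; main results}
Our first result says that any amount of rewiring produces a threshold, on any graph.

\begin{theorem}\label{thm_any}
Let~$\w>0$ and~$\lambda<1/(d+1)$. There exist~$C,c>0$ such that, for every~$n$, every initial graph with mean degree at most~$d$ and every initial infected set,
\[\PP(\tau>Cn)\le Ce^{-cn}.\]
For selective rewiring, the same holds if~$\lambda<1/(3d+2)$.
\end{theorem}

In particular, on the configuration model with independent degrees distributed as~$D$, and with self-loops erased, the infection dies out in linear time whenever~$\lambda(1+\EE[D])<1$, however heavy the tail of~$D$. This bound does not depend on~$\w$. For power-law degrees, the threshold is therefore discontinuous at~$\w=0$.

The second result gives the order of the threshold. For survival we assume that some of the edges are shared among most of the vertices. Given~$\alpha\in(0,1]$, call a graph with mean degree at most~$d$ \textit{$\alpha$-spread} if it has a subgraph with maximum degree at most~$d$ in which all but at most~$n/(\alpha d)$ of the~$n$ vertices have degree at least~$\alpha d$.

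\begin{theorem}\label{thm_main}
Fix~$d,\lambda,\w$. Consider a sequence of initial graphs with~$n\to\infty$ vertices and mean degree at most~$d$, and let all vertices be infected at time zero.
\begin{itemize}
\item[$\mathrm{(a)}$] If~$\lambda d\le\sqrt{\w}/400$ and the initial maximum degree is~$o(n)$, then there exists~$C>0$ such that
\[\PP(\tau\le Cn)\xrightarrow{n\to\infty}1.\]
\item[$\mathrm{(b)}$] For each~$\alpha\in(0,1]$ there exists~$K$, depending only on~$\alpha$, such that the following holds. If~$\lambda d\ge K\sqrt{\w}$,~$d\ge K$,~$\w\ge\alpha$ and the initial graphs are~$\alpha$-spread, then there exists~$c>0$ such that
\[\PP(\tau>e^{cn})\xrightarrow{n\to\infty}1.\]
\end{itemize}
\end{theorem}

Every~$d$-regular graph is~$1$-spread, whether it is an expander, a torus or a disjoint union of cliques. A configuration model with~$D\ge k$ and~$\EE[D]<d$ is~$\alpha$-spread with high probability, for~$\alpha=k^2/(4d^2)$. Indeed, keep the edges whose two half-edges are both among the first~$k$ at their vertices. The degree distribution of this subgraph converges to the binomial law with parameters~$k$ and~$k/\EE[D]$, and Chebyshev's inequality applies. For Pareto degrees with a fixed exponent larger than two, one can take~$d$ proportional to~$k$, so that~$\alpha$ depends only on the exponent. On all these graphs, for~$\w\ge1$ and large~$d$, the threshold has the same order~$\sqrt{\w}/d$.

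\begin{remark}\label{rem_sel}
For selective rewiring, the conclusion of Theorem~\ref{thm_main}(a) holds when~$\lambda d\le\w/1600$ and the maximum degree is~$o(n)$. We prove this along with the theorem. Hence the two rules have thresholds of different orders as~$\w\to\infty$.
\end{remark}

The last result identifies a point of no return. Note that~$\tau\le\int_0^\infty|\xi_t|\,\mathrm{d}t$.

\begin{theorem}\label{thm_tip}
Assume that~$a:=10\sqrt{\lambda d/\w}\le1$. There exist~$C,c>0$ such that, from every initial state with mean degree at most~$d$ and at least~$an$ healthy vertices,
\[\PP\left(\int_0^\infty|\xi_t|\,\mathrm{d}t>3n\right)\le Ce^{-cn}.\]
\end{theorem}

By the strong Markov property, an infection that survives exponentially long must keep its density above~$1-a$ until the last~$3n$ time units of its life, except on an event of exponentially small probability. When~$\lambda d$ is of order~$\sqrt{\w}$, this density is~$1-O(\w^{-1/4})$. Moreover, in the setting of Theorem~\ref{thm_main}(b) with~$K\sqrt{\w}\le\lambda d\le\w/400$, the infection persists if all vertices are initially infected, but dies out in linear time if at most half of them are. In contrast with~\cite{dsov,ls,mv,sv}, the threshold for long survival is not the one for small outbreaks.

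\subsection{Methods of proof and organization of paper}
The usual monotone coupling and self-duality are not available for this process, and the law of~$G_t$ is unknown.

The extinction results are proved in Section~\ref{s_ext}, using only the degrees. Each move takes an edge from an infected vertex and gives it to an average one. A convex function of the degrees therefore decreases when the infection relies on hubs, and this gives Theorem~\ref{thm_any}. Also, healthy vertices can only absorb a limited number of edges. This limits the number of moves, hence the number of infections, and gives Theorems~\ref{thm_tip} and~\ref{thm_main}(a).

The square root has the following heuristic explanation. Near full occupancy, a vertex that recovers is reinfected after a time of order~$1/(\lambda d)$, so the healthy density~$s$ is of this order. An edge finds a healthy target with rate~$\w s$. Rewiring fails to protect the vertex if~$\w s\ll\lambda d$, that is, if~$\lambda d\gg\sqrt{\w}$.

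Most of the paper is devoted to survival. In Section~\ref{s_stack} we show that rewiring itself carries the infection to every healthy vertex, isolated or not: a vertex that has just recovered attaches edges to random targets and is then reinfected. This mechanism needs a supply of infected edges that is spread over many vertices. In Section~\ref{s_surv} we state that the supply lasts for an exponentially long time (Proposition~\ref{prop_supply}) and deduce Theorem~\ref{thm_main}(b). The proposition is proved in Section~\ref{s_renew}. The difficulty there is that, over such a long time, edges could slowly collect in small dense subgraphs where they hardly ever move. We rule this out by sorting the edges according to the time since their last move, and bounding all dyadic scales of this time jointly.

\subsection{Discussion and related works}
The adaptive SIS model has been studied mostly through moment closures and simulations; see~\cite{gdb,marceau}, where distinct thresholds for invasion and persistence are predicted, and the overview in~\cite{csw2}. For SI and SIR epidemics with uniform rewiring, in which no vertex is infected twice, there is a rigorous theory~\cite{bb,chy,dy,jiang}. The critical infection rate in those models grows linearly with~$\w$.

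For recurrent infections, rigorous work has concerned other adaptive mechanisms. Edges are temporarily deactivated in~\cite{csw1,hw}. In~\cite{csw2} vertices are isolated on a fixed graph. Self-isolation does not create a threshold on power-law graphs, whereas isolation imposed by healthy neighbors gives linear extinction on every graph for small~$\lambda$. The latter statement is the closest analogue of Theorem~\ref{thm_any} that we know. Fernley, M\"orters and Ortgiese~\cite{fmo} resample the neighborhoods of vertices adjacent to the infection in an Erd\H{o}s--R\'enyi graph, and prove a phase transition for the size of the outbreak caused by a single vertex. They point out that their local methods do not reach the extinction time, and list upper bounds for the scale-free adaptive case as an open problem. Our theorems treat both questions for edge rewiring; they do not cover the updating rule of~\cite{fmo}.

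Two of our tools are borrowed. The construction in Section~\ref{s_stack} extends Sellke's exposure thresholds~\cite{sellke}. Exponential supermartingales and an iteration over time blocks are used for survival in~\cite{dsov}, among many other places.

We do not prove that there is a single critical value between the two bounds of Theorem~\ref{thm_main}, and our constants are far from optimal. Survival is proved only for uniform rewiring and large mean degree. On random graphs we expect that the linear bounds on~$\tau$ can be improved considerably.

\subsection{Some notation and a martingale estimate}
We write~$S_t:=V\setminus\xi_t$, let~$X_t$ be the number of mixed edges, and let~$N_t$ be the number of infection transitions in~$[0,t]$. For~$A\subset V$,~$\vol(A)$ is the sum of the current degrees in~$A$. Edges carry labels, which they keep when they move. We set
\[\omega:=\w/\lambda.\]
The letters~$c,C$ denote positive constants that may depend on the fixed parameters, but not on~$n$, on time, or on the state from which the process starts. An event holds \textit{with overwhelming probability} (w.o.p.) if it fails with probability at most~$Ce^{-cn}$. We always take~$n$ large. We freely use Chernoff bounds and the bounded differences inequality~\cite{mcd}: if a function of at most~$Cn$ independent variables changes by at most~$C$ when one of them is altered, then for each~$\eps>0$ it is w.o.p.\ within~$\eps n$ of its mean.

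\begin{lemma}\label{lem_drift}
Let~$(Z_t)$ be a right-continuous process, adapted to the history of the chain, that grows at a bounded non-negative rate between transitions. Assume that the change of~$Z$ caused by each possible transition is at most a gain minus a loss, both in~$[0,b]$. Let~$I^+_t$ be the growth rate plus the sum of the gains weighted by the transition rates, and let~$I^-_t$ be the weighted sum of the losses. If~$h\ge0$ is a constant,~$T$ is a stopping time and~$I_t^+\le\frac12I_t^-+h$ for~$t<T$, then
\[\PP(Z_t\ge Z_0+2ht+r\text{ for some }t\le T)\le e^{-r/(2b)},\qquad r\ge0.\]
\end{lemma}
\begin{proof}
For~$x,y\in[0,\frac12]$ we have~$e^{x-y}-1\le(e^x-1)+(e^{-y}-1)\le\frac32x-\frac34y$. Hence~$\exp\{(Z_t-2ht)/(2b)\}$, stopped at~$T$, is a supermartingale. Apply the maximal inequality.
\end{proof}

\section{Fast extinction}\label{s_ext}
The arguments of this section use no property of the graph other than its degrees. They apply to both rewiring rules.

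\subsection{Erosion of hubs: proof of Theorem~\ref{thm_any}}
\begin{proof}[Proof of Theorem~\ref{thm_any}]
Consider uniform rewiring, and fix~$\delta$ with~$d+1<\delta<1/\lambda$. Let~$g(k):=\min\{k,2\delta\}$ and
\[\Psi:=\sum_{x\in V}\sum_{k=1}^{\deg(x)}g(k),\qquad W:=\frac{\Psi}{\w}+\frac{\delta}{\lambda}|\xi|.\]
Then~$0\le W\le Cn$. Suppose that a mixed edge with infected end~$y$ draws the target~$z$. If the edge moves,~$\Psi$ increases by at most~$g(\deg(z)+1)-g(\deg(y))$. If~$z$ is the healthy end, the same bound holds after adding~$2\delta$. Averaging over~$z$, the mean change of~$\Psi$ is at most
\begin{equation}\label{eq_mean}
d+1+\frac{2\delta}{n}-g(\deg(y))\le\delta-\eta-g(\deg(y))
\end{equation}
for some constant~$\eta>0$.

Let~$X(y)\le\deg(y)$ be the number of mixed edges at~$y$, and let~$\mathcal{L}$ be the generator of the chain. Since~$k(2\delta-g(k))\le\delta^2$ for all~$k\ge0$,
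\[\mathcal{L}W\le\sum_{y\in\xi}\Big[X(y)\big(2\delta-g(X(y))\big)-\frac\delta\lambda\Big]-\eta X\le-\delta\Big(\frac1\lambda-\delta\Big)|\xi|-\eta X.\]
So there is~$\eta'>0$ such that
\begin{equation}\label{eq_neg}
\mathcal{L}W\le-2\eta'(|\xi|+X).
\end{equation}
The jumps of~$W$ are bounded, and the total transition rate is~$|\xi|+(\lambda+\w)X$. A second-order expansion then shows that, for small~$\theta>0$, the process~$\exp\{\theta(W_t+\eta't)\}$ stopped at~$\tau$ is a supermartingale. Thus~$\PP(\tau>t)\le\exp\{\theta(W_0-\eta't)\}$, which proves the statement.

For selective rewiring, take~$\delta=2d+2<1/\lambda$. If~$|S|\ge n/2$, the target has mean degree at most~$2d$. The mean change of~$\Psi$ is then again at most the right-hand side of~\eqref{eq_mean}, and~\eqref{eq_neg} follows. If~$|S|<n/2$, then~$X\le dn/2\le d|\xi|$ and
\[\mathcal{L}W\le3\delta X-\frac\delta\lambda|\xi|\le-\delta\Big(\frac1\lambda-3d\Big)|\xi|,\]
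so~\eqref{eq_neg} holds in this case too.
\end{proof}

\subsection{A budget for infections: proof of Theorem~\ref{thm_tip}}
For~$a\in(0,1]$, set~$\omega_a:=a\omega$ under uniform rewiring and~$\omega_a:=\omega$ under selective rewiring.

\begin{lemma}[Budget]\label{lem_budget}
Let~$a\in(0,1]$ and~$v\ge a$ satisfy~$a\omega_a\ge100v$. Let~$T$ be a stopping time such that~$|S_t|\ge an/2$ and~$\vol(S_t)\le vn$ for all~$t<T$. Then w.o.p.~$N_T\le40vn/\omega_a$.
\end{lemma}
\begin{proof}
Let~$D:=\lceil4v/a\rceil$ and~$b:=\omega_a/20$, so that~$D\le5v/a\le b$. Define
\[F_t:=\sum_{x\in S_t}\min\{\deg(x),D\},\qquad Z_t:=bN_t-F_t.\]
Recoveries do not decrease~$F$. Neither do moves, since a healthy vertex never loses an edge. An infection increases~$Z$ by at most~$2b$, so~$I^+_t\le\lambda\omega_aX_t/10$.

Before~$T$, at most~$an/4$ healthy vertices have degree at least~$D$. Hence at least half of the healthy vertices have degree less than~$D$. A move to such a target increases~$F$ by one, so~$I^-_t\ge\lambda\omega_aX_t/5$ under either rule. Since~$Z_0\le0$, Lemma~\ref{lem_drift} shows that w.o.p.~$Z_t\le vn/2$ for all~$t<T$. Using~$F_t\le vn$, we get~$N_t\le30vn/\omega_a$ for all~$t<T$. At most one more infection occurs at time~$T$.
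\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_tip}]
We prove the conclusion for either rule, assuming that
\begin{equation}\label{eq_tip}
|S_0|\ge an\quad\text{and}\quad a\omega_a\ge100d.
\end{equation}
Let~$T$ be the first time at which~$|S_t|<an/2$. By Lemma~\ref{lem_budget} with~$v=d$, w.o.p.~$N_T\le2an/5$. This forces~$T=\infty$, so the total number of recoveries is at most~$|\xi_0|+2an/5\le n$. Now apply Lemma~\ref{lem_drift}, with~$r=n/2$, to~$\frac12\int_0^t|\xi_u|\,\mathrm{d}u$ minus the number of recoveries in~$[0,t]$.
\end{proof}

\subsection{Escape from full occupancy: proof of Theorem~\ref{thm_main}(a)}
At early times the healthy set has small volume, so the budget is small as well. We use this to show that the healthy set doubles repeatedly until~\eqref{eq_tip} holds.

\begin{proof}[Proof of Theorem~\ref{thm_main}(a) and Remark~\ref{rem_sel}]
Let~$a_0$ be the largest power of~$\frac12$ not exceeding~$\min\{\frac12,\frac1{40\lambda d}\}$. We may assume that
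\begin{equation}\label{eq_a0}
\omega_{a_0}\ge1600d.
\end{equation}
For selective rewiring this is the hypothesis. For uniform rewiring, the case~$\lambda d<\frac12$ is covered by Theorem~\ref{thm_any}. In the remaining case~$a_0\ge1/(80\lambda d)$, so~$a_0\omega\ge d\w/(80\lambda^2d^2)\ge2000d$.

Let~$a_j:=2^ja_0$ for the indices~$j\ge0$ with~$a_j\le\frac12$, and define~$t_j\le2a_j$ by~$1-e^{-t_j}=a_j$. Let~$R_t$ be the set of vertices that have recovered at least once by time~$t$. The vertices belong to~$R_{t_j}$ independently with probability~$a_j$, and the squared initial degrees sum to~$o(n^2)$. By Chebyshev's inequality, with probability tending to one,
\[|R_{t_j}|\ge\tfrac78a_jn\quad\text{and}\quad\sum_{x\in R_{t_j}}\deg_{G_0}(x)\le\tfrac54da_jn\qquad\text{for all }j.\]
An edge with no initial end in~$R_t$ has been infected throughout~$[0,t]$. On the above event we therefore have
\begin{equation}\label{eq_vol}
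X_t\le\tfrac54da_jn\quad\text{and}\quad\vol(S_t)\le\tfrac52da_jn\qquad\text{for }t\le t_j.
\end{equation}

We prove by induction that~$N_{t_j}\le a_jn/8$ with probability tending to one. For~$j=0$,~\eqref{eq_vol} allows us to compare~$N_{t_0}$ with a Poisson variable of mean~$\frac52\lambda da_0^2n\le a_0n/16$. For the induction step, apply Lemma~\ref{lem_budget} from time~$t_j$ with~$a=a_j$ and~$v=5da_j$. Stop at~$t_{j+1}$, or earlier if one of the two conditions on~$S_t$ fails. By~\eqref{eq_a0}, w.o.p.\ at most~$a_jn/8$ further infections occur. Hence~$|S_t|\ge|R_t|-N_t\ge\frac58a_jn$ from~$t_j$ up to and including the stopping time. Together with~\eqref{eq_vol}, this shows that we stop at~$t_{j+1}$, and that~$N_{t_{j+1}}\le a_{j+1}n/8$.

At the last index we have~$a_j=\frac12$ and~$|S_{t_j}|\ge3n/8$. By~\eqref{eq_a0}, condition~\eqref{eq_tip} holds at this time with~$a=3/8$. So w.o.p.\ the infection dies out within a further time~$3n$.
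\end{proof}

\section{The stack construction}\label{s_stack}
From now on, rewiring is uniform. In this section we build the process on a short interval~$[0,s]$, starting from an arbitrary state. The construction gives sufficient conditions for a vertex to become infected in terms of independent random variables. This will take the place of monotonicity.

\subsection{Definition of the construction}
Give each vertex a rate-one Poisson process of \textit{marks} on~$[0,s]$. At a mark, the vertex recovers if it is infected. Also give each vertex an infinite sequence of \textit{stacks}. A stack consists of a threshold~$E$, exponential with rate~$\lambda$, and a Poisson process of rate~$\w$ on~$[0,E]$, whose points are called \textit{instructions}. Each instruction carries a target, uniform in~$V$, and a \textit{selector}, uniform in~$[0,1]$. All these choices are made independently.

A vertex~$x$ uses its~$i$-th stack during its~$i$-th healthy period in~$[0,s]$. In this period it accumulates a dose, which starts from zero and grows at a speed equal to the current number of mixed edges at~$x$. When the dose reaches an instruction, the selector is used to choose one of these edges uniformly, and that edge is rewired to the target of the instruction. When the dose reaches~$E$, the vertex becomes infected. By the memoryless property, this produces the chain~$(G_t,\xi_t)$. By the time a healthy period ends, all instructions of its stack have been executed.

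Let~$R$ be the set of vertices with at least one mark, and set
\[U:=S_0\cup R,\qquad\mu:=\omega|U|/n.\]
Vertices outside~$U$ are infected throughout~$[0,s]$. Let~$E_x$ be the threshold of the first stack of~$x$, and let~$k_x$ be the number of its instructions with target in~$U$. Given the marks and~$E_x$, the variable~$k_x$ is Poisson with mean~$\lambda\mu E_x$. Given the marks alone, it is therefore geometric, with
\begin{equation}\label{eq_mom}
\EE[k_x]=\mu,\qquad\EE[k_x^2]=\mu+2\mu^2,\qquad\EE[k_xE_x]=2\mu/\lambda.
\end{equation}

An edge at a healthy vertex~$x$ is \textit{secure} at time~$t$ if its other end is infected at time~$t$ and has no mark in~$(t,s]$.

\begin{lemma}\label{lem_secure}
Let~$q>0$. Assume that~$x$ is in its first healthy period at time~$t$, and that at least~$q$ distinct edges have been secure at~$x$ at some moment of this period up to time~$t$. If~$k_x\le q/2$ and~$t+2E_x/q\le s$, then the period ends by time~$t+2E_x/q$.
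\end{lemma}
\begin{proof}
During the period, a secure edge stays at~$x$. It stops being secure only if~$x$ moves it to a target in~$U$, which happens at most~$k_x$ times. From time~$t$ on, the dose thus grows at speed at least~$q/2$.
\end{proof}

\subsection{Reaching the healthy vertices}
A family~$\mathcal{G}$ of states is called \textit{$(s,p)$-contagious} if the following holds. The process started from any state of~$\mathcal{G}$ can be coupled with independent Bernoulli$(p)$ variables~$(\chi_x)_{x\in V}$ in such a way that, w.o.p., no vertex with~$\chi_x=1$ is healthy throughout~$[0,s]$.

\begin{lemma}[Contagion]\label{lem_contagion}
Let~$0<s\le\frac1{100}$,~$s\le\rho\le1$,~$\beta\in(0,1]$ and~$\ell\le M$ be constants with
\[\ell\ge16(1+6\omega\rho),\qquad\lambda\ell s\ge128.\]
Consider the states with~$|S|\le\rho n$ that contain a set~$H$ of infected edges meeting every vertex at most~$M$ times, and meeting at least~$\beta n$ vertices at least~$\ell$ times each. This family is~$(s,p)$-contagious for every
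\[p\le10^{-4}\beta\min\{\omega s,\ \w s^2,\ s/\rho\}.\]
\end{lemma}
\begin{proof}
\textit{Step 1: sources.} Call~$x\in\xi_0$ a \textit{source} if it has exactly one mark, this mark is in~$[0,s/4]$, and at least~$\ell/2$ edges of~$H$ join~$x$ to~$V\setminus U$. By Markov's inequality, the probability that more than half of the edges of~$H$ at~$x$ lead to~$R$ is at most~$2s$. This event is independent of the marks of~$x$. The expected number of sources is thus at least~$\beta n\frac s4e^{-s}(1-2s)$. By bounded differences, w.o.p.\ there are at least~$\beta sn/5$ sources, and~$sn/2\le|U|\le3\rho n$. Condition on marks with these properties.

A source is \textit{good} if~$k_x\le\ell/4$ and~$E_x\le\ell s/16$. Its edges to~$V\setminus U$ are secure when it recovers. By Lemma~\ref{lem_secure}, a good source is reinfected by time~$s/2$, and it then stays infected. By~\eqref{eq_mom}, for any source~$x$,
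\[\EE[k_x;\ x\text{ is not good}]\le\frac{4(\mu+2\mu^2)}{\ell}+\frac{32\mu}{\lambda\ell s}\le\frac\mu2.\]
An instruction with target in~$U$ in the first stack of a good source is called a \textit{token}. W.o.p.\ the number of tokens is at least~$\beta sn\mu/12=\frac43\nu|U|$, where~$\nu:=\beta\omega s/16$.

\smallskip\noindent\textit{Step 2: tokens give secure edges.} Suppose that~$z$ is healthy throughout~$[0,s/2]$. A token of a source~$x$ with target~$z$ creates a healthy edge between~$x$ and~$z$. This edge stays in place until~$x$ is reinfected, and then becomes secure at~$z$. Different tokens give different edges, because while~$z$ is healthy no other vertex can move an edge at~$z$.

Put~$q:=\lceil\nu/2\rceil$, and call~$z\in S_0$ \textit{receptive} if~$k_z\le q/2$ and~$E_z\le sq/4$. By Lemma~\ref{lem_secure}, a receptive vertex that is the target of at least~$q$ tokens is not healthy throughout~$[0,s]$.

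\smallskip\noindent\textit{Step 3: independence.} Condition also on the pairs~$(E_x,k_x)$ for~$x\in\xi_0$. The targets of the tokens are then independent and uniform in~$U$, and independent of the stacks of the vertices of~$S_0$. Extend them to an infinite sequence of this kind, and keep its first~$\Pi$ terms, where~$\Pi$ is an independent Poisson variable with mean~$\nu|U|$. W.o.p.\ all terms kept come from actual tokens.

The numbers of times the vertices of~$U$ appear among these terms are independent Poisson variables with mean~$\nu$. By the Paley--Zygmund inequality, each is at least~$q$ with probability at least~$\nu/(4+4\nu)$. Next, let~$e_0:=\frac q4\min\{s,\frac1{3\w\rho}\}$. Given~$E_z\le e_0$, the mean of~$k_z$ is at most~$q/4$. So~$z$ is receptive with probability at least~$\frac12(1-e^{-\lambda e_0})\ge\frac14\min\{1,\lambda e_0\}$. Since~$q\ge(1+\nu)/3$, each~$z\in S_0$ is receptive and appears at least~$q$ times with probability at least
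\[\frac1{16}\min\left\{\frac{\nu}{1+\nu},\ \frac{\lambda\nu s}{12},\ \frac{\lambda\nu}{36\w\rho}\right\}\ge p,\]
independently of the others. Thin these events to obtain variables~$\chi_z$ with conditional parameter exactly~$p$. For~$z\in\xi_0$, and on the exceptional event for the marks, use fresh Bernoulli$(p)$ variables.
\end{proof}

\section{Exponentially long survival}\label{s_surv}
We now prove Theorem~\ref{thm_main}(b). In this section and the next we assume that~$\w\ge\alpha$,~$\alpha d\ge2$, the initial graph is~$\alpha$-spread, and all vertices are initially infected. We write
\[\Delta:=\max\{d,\omega\},\qquad\kappa:=\min\{d,\omega\}=d\omega/\Delta.\]

\subsection{The supply of infected edges}
For~$L\ge1$, call a state \textit{$L$-supplied} if it contains a set~$Q$ of at least~$\alpha dn/8$ infected edges such that each of them has an end of degree at most~$L\Delta$, and no vertex meets more than~$600L^2\Delta^2$ of them. For each edge of~$Q$ we then choose one end of degree at most~$L\Delta$, and call it the \textit{owner} of the edge.

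\begin{proposition}\label{prop_supply}
There exist~$L\ge1$ and~$c_0\in(0,\frac1{100}]$, depending only on~$\alpha$, such that the following holds. Let~$s,p,\rho\in(0,1]$ satisfy
\begin{equation}\label{eq_cond}
s\le\min\{c_0,\rho\},\qquad\omega(\rho+s/p)\le c_0d,\qquad\rho\le c_0\lambda ds.
\end{equation}
Let~$\mathcal{G}$ be an~$(s,p)$-contagious family of states, all with~$|S|\le\rho n$. Let~$\Omega_j$ be the event that the state at time~$is$ is in~$\mathcal{G}$ for all integers~$0\le i<j$. Then, for all~$j\ge0$,
\[\PP\big(\Omega_j\cap\{\text{the state at time~$js$ is not~$L$-supplied}\}\big)\le C(j+1)^Ce^{-cn}.\]
\end{proposition}

We postpone the proof to Section~\ref{s_renew}, and fix~$L$ and~$c_0$ as in the proposition. To prove the theorem, it suffices to find~$s$ and a family~$\mathcal{G}$ of states with~$\xi\neq\varnothing$ such that
\begin{equation}\label{eq_goal}
\PP(\Omega_j\setminus\Omega_{j+1})\le C(j+1)^Ce^{-cn},\qquad j\ge0.
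\end{equation}
Indeed, we can then sum over~$j\le e^{c'n}$ with~$c'$ small. The choice of~$\mathcal{G}$ depends on the size of~$\omega$. To separate the two cases, set
\[\beta:=\frac{\alpha}{16L},\qquad c_1:=10^{-4}\alpha\beta c_0^2,\qquad c_2:=\min\left\{\frac{\alpha}{2000},\ \frac{c_0}{1+c_0/c_1}\right\}.\]
These constants depend only on~$\alpha$, and so do all the lower bounds on~$K$ required below. Note that~$\lambda d\ge K\sqrt\alpha$.

\subsection{Slow rewiring}
\begin{proof}[Proof of Theorem~\ref{thm_main}(b) when~$\omega\le c_2d$]
Take~$K\ge1/c_2$, so that~$\max\{1,\omega\}\le c_2d$. Let~$\mathcal{G}$ be the family of~$L$-supplied states, and set
\[s:=c_0,\qquad\rho:=1,\qquad\ell:=\alpha d/16,\qquad p:=c_1\min\{1,\omega\}.\]
In a state of~$\mathcal{G}$, the vertices that own fewer than~$\ell$ edges own at most~$\alpha dn/16$ edges in total. No vertex owns more than~$L\Delta=Ld$ edges. So at least~$\beta n$ vertices own at least~$\ell$ edges each.

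We have~$16(1+6\omega)\le112c_2d\le\ell$, and~$\lambda\ell s\ge128$ if~$K$ is large. By Lemma~\ref{lem_contagion} with~$H=Q$, the family~$\mathcal{G}$ is~$(s,p)$-contagious. Moreover,
\[\omega(\rho+s/p)\le(1+c_0/c_1)\max\{1,\omega\}\le c_0d,\]
and the last condition in~\eqref{eq_cond} holds for large~$K$. Proposition~\ref{prop_supply} now gives~\eqref{eq_goal}.
\end{proof}

\subsection{Fast rewiring}
Assume now that~$\omega>c_2d$, so that~$c_2d\le\kappa\le d$. In view of Theorem~\ref{thm_tip}, we must also keep the healthy set small. For this, nearly all vertices that recover have to be reinfected at once. Set
\[\eps:=10^{-6},\quad p:=50\eps,\quad\ell:=\left\lfloor\frac{\eps\alpha\kappa}{10^4L}\right\rfloor,\quad\sigma:=\frac{c_0\eps\ell}{100},\quad s:=\rho:=\frac\sigma\omega.\]
Then~$s\le c_0\eps/100$. For large~$K$, the ratio~$\sigma/d$ is bounded below by a positive constant depending only on~$\alpha$. We can therefore choose~$K$ so that
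\begin{equation}\label{eq_K}
\omega\ge\sigma\ge20,\qquad\lambda\ell s\ge\w s^2=\Big(\frac\sigma d\Big)^2\frac{(\lambda d)^2}{\w}\ge\frac{16}{\eps^2},\qquad c_0\lambda d\ge1.
\end{equation}
The middle condition is where the square root is needed. Since~$\omega(\rho+s/p)\le\sigma/\eps\le c_0d$, all of~\eqref{eq_cond} holds.

Call a state \textit{saturated} if~$|S|\le sn$ and there is a set~$H$ of at least~$(1-\eps)\ell n$ infected edges that can be oriented with all in-degrees at most~$\ell$ and all out-degrees at most~$L\Delta$. In such a state, all but at most~$2\eps n$ vertices have in-degree at least~$\ell/2$. Let~$\mathcal{G}$ be the family of states that are both saturated and~$L$-supplied. By~\eqref{eq_K} and Lemma~\ref{lem_contagion}, used with~$\ell/2$ and~$1/2$ in place of~$\ell$ and~$\beta$, this family is~$(s,p)$-contagious.

\begin{lemma}\label{lem_saturated}
If the process starts from a state of~$\mathcal{G}$, then w.o.p.\ its state at time~$s$ is saturated.
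\end{lemma}
\begin{proof}
Fix sets~$H$ and~$Q$ for the starting state, and use the stack construction. W.o.p.\ there are at most~$2sn$ marks, so that~$|U|\le3sn$ and~$\mu\le3\sigma$. We assume this whenever we condition on the marks.

Call~$x\in\xi_0$ a \textit{candidate} if it has exactly one mark, this mark is before time~$(1-\eps)s$, and at time zero at least~$\ell/4$ edges join~$x$ to~$V\setminus U$. A candidate is \textit{prompt} if~$k_x\le\ell/8$ and~$E_x\le\eps s\ell/8$. By Lemma~\ref{lem_secure}, a prompt vertex is infected again at time~$s$. Given the marks, candidates are prompt independently. By Markov's inequality and~\eqref{eq_K}, each fails to be prompt with probability at most
\begin{equation}\label{eq_prompt}
\frac{24\sigma}{\ell}+\frac{8}{\eps\lambda\ell s}\le\eps.
\end{equation}

\noindent\textit{Step 1: the healthy set.} A vertex of~$R\cap\xi_0$ that is not a candidate has at least two marks, or a mark after~$(1-\eps)s$, or in-degree less than~$\ell/2$ in~$H$, or more than half of its incoming edges starting in~$R$. The expected number of vertices of~$R$ with one of these properties is at most~$(s^2+\eps s+2\eps s+2s^2)n\le4\eps sn$. Since~$H$ has bounded degrees, w.o.p.\ there are at most~$5\eps sn$ of them.

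By~\eqref{eq_prompt}, w.o.p.\ at most~$3\eps sn$ candidates are not prompt. Also w.o.p.,~$|S_0\cap R|\le\eps sn$. Since~$\mathcal{G}$ is contagious, w.o.p.\ at most~$(1-p+\eps)sn$ vertices are healthy throughout~$[0,s]$. Every vertex of~$S_s$ belongs to one of these four groups, so
\[|S_s|\le(1-p+10\eps)sn\le sn.\]

\noindent\textit{Step 2: many edges of~$Q$ move.} Discard from~$Q$ the edges whose owner owns fewer than~$\ell$ edges. At least~$\alpha dn/16$ edges remain. Call a remaining edge~$e$, with owner~$x$, \textit{eligible} if~$x$ has exactly one mark, this mark is before~$(1-\eps)s$, the other end of~$e$ is outside~$U$, and at least half of the edges owned by~$x$ lead outside~$U$. The owner is then a candidate. An edge is eligible with probability at least~$(1-\eps)se^{-s}(1-3s)\ge\frac45s$. Since~$Q$ has bounded degrees, w.o.p.\ at least~$\alpha dsn/25$ edges are eligible.

We now specify how selectors are used. Let~$B:=2L\Delta$. For each owner~$x$, assign disjoint subintervals of~$[0,1]$ of length~$1/B$ to the edges it owns. Whenever~$x$ executes an instruction while it has at most~$B$ mixed edges, we require the following: if the selector lies in the interval of an edge that is currently mixed at~$x$, then that edge is chosen. This is compatible with a uniform choice, under which each mixed edge has probability at least~$1/B$. At every vertex, we let the choice depend only on the selector and on the labels of the mixed edges at that vertex.

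An eligible edge is \textit{named} if its owner is prompt and some selector in the first stack of the owner lies in its interval. The number of instructions in a stack is geometric with mean~$\omega\ge20$, so it is at least~$\omega/2$ with probability at least~$e^{-1/2-1/\omega}\ge\frac12+\eps$. The selectors are independent of the rest of the stack. By~\eqref{eq_prompt}, given the marks, an eligible edge is named with probability at least
\[\tfrac12\big(1-e^{-\omega/(2B)}\big)\ge\frac{\omega}{16L\Delta}.\]
Different owners have independent stacks, so w.o.p.\ at least~$\alpha\kappa sn/(500L)$ edges are named.

Let~$\Lambda$ be the number of instructions with target in~$U$ executed during~$[0,s]$. The marks determine a collection of at most~$3sn$ stacks that contains all the stacks used: one for each mark and one for each vertex of~$S_0$. Their numbers of targets in~$U$ are independent geometric variables with mean at most~$3\sigma$. So w.o.p.~$\Lambda\le10\sigma sn$.

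Call a named edge \textit{renewed} if it moves at least once in~$[0,s]$ and all targets drawn for it are outside~$U$. At most~$\Lambda$ named edges violate the second requirement. Any other named edge stays at its owner and is mixed during the whole healthy period of the owner. It therefore moves, unless the degree of the owner exceeds~$B$ at some time. In that case the owner, which lies in~$U$, is the target of more than~$L\Delta$ moves. There are at most~$\Lambda/(L\Delta)$ such owners, and together they own at most~$\Lambda$ edges. Hence w.o.p.\ the number of renewed edges is at least
\begin{equation}\label{eq_renewed}
\frac{\alpha\kappa sn}{500L}-20\sigma sn\ge\frac{\alpha\kappa sn}{1000L}\ge\frac{10\ell sn}{\eps}.
\end{equation}

\noindent\textit{Step 3: repairing~$H$.} Renewed edges are infected at time~$s$. Orient each of them away from its owner. Condition on the whole construction, except that for each target outside~$U$ we do not reveal which vertex of~$V\setminus U$ it is. The vertices of~$V\setminus U$ are always infected. The hidden information thus has no effect on the states of the vertices, or on the labels of the mixed edges at any healthy vertex. In particular it has no effect on which edges are renewed. The heads of the renewed edges at time~$s$ are hidden targets of distinct instructions. They are therefore conditionally independent and uniform in~$V\setminus U$.

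Delete from~$H$ all edges with an end in~$R$. W.o.p.\ at most~$3\ell sn$ edges are deleted. Those that remain stay infected and do not move. Now reveal the heads of the renewed edges one at a time, and insert an edge into~$H$ if its head currently has in-degree less than~$\ell$. Out-degrees remain at most~$L\Delta$, since the owners involved lie in~$R$ and have lost their old edges.

As long as~$|H|<(1-\eps)\ell n$, more than~$\eps n$ vertices have in-degree less than~$\ell$, and at least~$\eps n/2$ of them are outside~$U$. Each attempt then succeeds with conditional probability at least~$\eps/2$. At most~$3\ell sn$ successes are needed, so by~\eqref{eq_renewed} the size~$(1-\eps)\ell n$ is reached w.o.p.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_main}(b) when~$\omega>c_2d$]
Take the subgraph in the definition of~$\alpha$-spread, and orient it so that in-degree and out-degree differ by at most one at each vertex. For large~$K$, all but at most~$\eps n$ vertices have in-degree at least~$\ell$. Keep~$\ell$ incoming edges at each of these vertices. Out-degrees are at most~$d\le L\Delta$, so the initial state is saturated. Now~\eqref{eq_goal} follows from Proposition~\ref{prop_supply}, Lemma~\ref{lem_saturated} and the Markov property.
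\end{proof}

\section{Renewal of edges: proof of Proposition~\ref{prop_supply}}\label{s_renew}
Let~$G^\circ$ be the subgraph of~$G_0$ in the definition of~$\alpha$-spread. We call its edges \textit{tracked}, and follow them by their labels as they move. There are between~$\alpha dn/4$ and~$dn/2$ of them. We will show that edges created within a given time interval are not concentrated on few vertices, and that this forces them to move again.

Fix~$s,p,\rho,\mathcal{G}$ as in the proposition, with~$c_0$ to be chosen later. Construct the process successively on the \textit{blocks}~$[is,(i+1)s]$, using new randomness in each. If a block starts from a state of~$\mathcal{G}$, use the coupling in the definition of a contagious family. Otherwise, take Bernoulli$(p)$ variables independent of the process. In both cases we obtain variables~$(\chi_{x,i})_{x\in V}$ that are independent of each other and of the earlier blocks. A block is \textit{regular} if no vertex with~$\chi_{x,i}=1$ is healthy throughout it. Then
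\begin{equation}\label{eq_regular}
\PP(\Omega_j\cap\{\text{one of the first~$j$ blocks is not regular}\})\le Cje^{-cn}.
\end{equation}

Let~$T_*$ be the smallest multiple of~$s$ with~$T_*\ge\Delta/\omega$. Then~$1\le T_*\le2\Delta/\omega$, and~$s/p\le T_*$ by~\eqref{eq_cond}. All time intervals below have endpoints that are multiples of~$s$. Their lengths are measured by an integer~$u\ge1$, and it is essential that the constants~$c,C$ do not depend on~$u$.

An \textit{error term} for an interval is a random variable~$\zeta\ge0$, determined by the construction up to the end of the interval, such that~$\PP(\zeta>r)\le Ce^{-cr}$ for all~$r\ge0$, conditionally on the construction up to its start. A sum of boundedly many constant multiples of error terms for an interval is again one, and we denote all of them by~$\zeta$.

\subsection{The graph of moves}
\begin{lemma}\label{lem_moves}
Consider a time interval of length at most~$2uT_*$. Let~$\Gamma$ be the graph obtained from~$G^\circ$ by adding an edge~$\{x,z\}$ for each move in this interval with healthy end~$x$ and target~$z$. Call a vertex heavy if its degree in~$\Gamma$ exceeds~$600\Delta^2u$. There is an error term~$\zeta$ such that
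\begin{itemize}
\item[$\mathrm{(a)}$] at most~$2n/u+\zeta$ edges of~$\Gamma$ have a heavy end;
\item[$\mathrm{(b)}$] every set of at most~$dn/(\Delta u^{3/4})$ vertices spans at most~$31u^{-1/4}dn+\zeta$ edges of~$\Gamma$.
\end{itemize}
\end{lemma}
\begin{proof}
Shift time so that the interval is~$(0,T]$. For~$A,B\subset V$, let~$\gamma_t(A,B)$ be the number of moves in~$(0,t]$ with healthy end in~$A$ and target in~$B$. Put~$\varphi:=|B|/n$ and
\[Z_t:=\gamma_t(A,B)+2\omega\varphi|A\cap S_t|.\]
Let~$X_A$ be the number of mixed edges with healthy end in~$A$. Moves contribute at most~$\w\varphi X_A$ to~$I^+$, and recoveries at most~$2\omega\varphi|A|$. Infections give~$I^-=2\w\varphi X_A$. By Lemma~\ref{lem_drift},
\begin{equation}\label{eq_moves}
\PP\Big(\gamma_T(A,B)\ge2\omega\varphi\big(|A\cap S_0|+2|A|T\big)+r\Big)\le\exp\Big\{-\frac{r}{2+4\omega\varphi}\Big\}.
\end{equation}

We have~$2\omega(1+2T)\le18u\Delta$ and~$2+4\omega\le6\Delta$. The number of sets of size~$k=\varphi n\ge1$ is at most~$(e/\varphi)^k\le2^{-k}e^{2\sqrt\varphi\,n}$. Apply~\eqref{eq_moves} to the pairs~$(B,B)$,~$(B,V)$ and~$(V,B)$, and take a union bound. This gives~$\zeta$ with~$\PP(\zeta>r)\le3e^{-r/(6\Delta)}$ such that, for all~$B$ simultaneously,
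\begin{align*}
\gamma_T(B,B)&\le\big(18u\Delta\varphi^2+4\varphi^{1/2}+8\omega\varphi^{3/2}\big)n+\zeta,\\
\max\{\gamma_T(B,V),\gamma_T(V,B)\}&\le\big(18u\Delta\varphi+12\Delta\varphi^{1/2}\big)n+\zeta.
\end{align*}
Part~(b) follows from the first line with~$\varphi\le d/(\Delta u^{3/4})$, since~$B$ spans at most~$d\varphi n$ edges of~$G^\circ$.

For~(a), let~$B$ be the set of heavy vertices and~$y$ the sum of their degrees in~$\Gamma$. Then~$\varphi n\le y/(600\Delta^2u)$, and the second line gives
\[y\le37u\Delta\varphi n+24\Delta\varphi^{1/2}n+2\zeta\le\frac y4+\sqrt{\frac{yn}{u}}+2\zeta\le\frac y2+\frac nu+2\zeta.\qedhere\]
\end{proof}

\subsection{The time until an edge moves}
\begin{lemma}\label{lem_life}
Consider a time interval, and a set~$\mathcal{E}$ of edges determined at its start, at which time no vertex meets more than~$600\Delta^2u$ of them. An edge of~$\mathcal{E}$ is alive until its first move in the interval. Summing over the edges of~$\mathcal{E}$ and counting only what happens in the interval while they are alive, let
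\begin{itemize}
\item $Y_1$ be the time spent being mixed, or infected with an end of degree at most~$\Delta u^{3/4}$;
\item $Y_2$ be the number of changes from mixed to healthy;
\item $Y_3$ be the time spent being healthy.
\end{itemize}
There is an error term~$\zeta$ such that
\[Y_1\le\frac{24}{\alpha}u^{3/4}T_*dn+u\zeta,\qquad Y_2\le\frac4\alpha\,|\{e\in\mathcal{E}:e\text{ moves in the interval}\}|+u\zeta,\]
and, if all blocks in the interval are regular,~$Y_3\le\frac8\alpha T_*dn+u\zeta$.
\end{lemma}
\begin{proof}
Write~$Y_i(t)$ for the value of~$Y_i$ accumulated up to time~$t$. Let~$m_t$ be the number of alive edges,~$X'$ the number of alive mixed edges, and~$X'(x)$ the number of the latter at~$x$. A mixed edge moves with rate at least~$\w/2$.

\smallskip\noindent\textit{Bound on~$Y_1$.} Put~$D:=\Delta u^{3/4}$,~$f(k):=D/(D+k)$ and~$A:=48u^{3/4}T_*/\alpha$. Define
\[Z_t:=Y_1(t)+Am_t-4\sum_{x\in S_t}f(\deg(x))X'(x).\]
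Let~$W'$ be the number of alive infected edges with an end of degree at most~$D$. Between transitions,~$Z$ grows at rate~$X'+W'$. The transitions contribute as follows.
\begin{itemize}
\item The infection of~$x$ has rate at most~$\lambda\deg(x)$ and gain~$4f(\deg(x))X'(x)$. The new mixed edges only lower~$Z$. The total contribution to~$I^+$ is at most~$4\lambda DX'$.
\item The recovery of~$y$ has gain at most~$4X'(y)$, contributing at most~$4X'$ to~$I^+$ in total. Its loss is~$4f(\deg(y))$ times the number of alive infected edges at~$y$. These losses contribute at least~$2W'$ to~$I^-$.
\item A move of any edge to a healthy target~$z$ lowers~$f(\deg(z))$ by at most~$1/D$, for a gain of at most~$4X'(z)/D$. For each~$z$, such moves have rate at most~$\w d/2$. The total contribution to~$I^+$ is at most~$2\w X'$.
\item A move of an alive edge also has a loss of~$A-4$. This contributes at least~$(A-4)\w X'/2$ to~$I^-$.
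\end{itemize}
Since~$A\ge12+20/\w+16D/\omega$, we have~$5+4\lambda D+2\w\le(A-4)\w/4$. Hence~$I^+\le\frac12I^-$. All gains and losses are at most~$Cu$, we have~$Z_t\ge Y_1(t)$, and~$Z$ starts at no more than~$Adn/2$. Lemma~\ref{lem_drift} gives the bound.

\smallskip\noindent\textit{Bound on~$Y_2$.} Apply Lemma~\ref{lem_drift} to~$Y_2(t)+\frac4\alpha m_t$. Here~$I^+=X'$ and~$I^-\ge2X'$, and all jumps are at most~$Cu$ in size.

\smallskip\noindent\textit{Bound on~$Y_3$.} At the start of block~$i$, assign each alive healthy edge to its end with the smaller index. Let~$a_{x,i}\le600\Delta^2u$ be the number of edges assigned to~$x$. Summing over all vertices and over the blocks in the interval, put
\[\Sigma:=\sum a_{x,i},\qquad\Sigma':=\sum a_{x,i}\chi_{x,i}.\]
For~$\theta:=1/(600\Delta^2u)$ and~$0\le a\le1/\theta$, we have~$\EE[e^{-\theta a\chi_{x,i}}]\le e^{-\theta ap/2}$. Conditioning block by block yields~$\EE[\exp\{\theta(p\Sigma/2-\Sigma')\}]\le1$. So~$p\Sigma/2\le\Sigma'+u\zeta$.

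If block~$i$ is regular and~$\chi_{x,i}=1$, each edge assigned to~$x$ stops being healthy during that block. Healthy edges cannot move, so it is still alive when this happens. Thus~$\Sigma'\le|\mathcal{E}|+Y_2$ when all blocks are regular. Finally, an edge that is healthy at some time of a block either was healthy at its start or became healthy during it. Therefore
\[Y_3\le s(\Sigma+Y_2)\le\frac{3s}{p}\big(|\mathcal{E}|+Y_2+u\zeta\big).\]
We conclude using~$s/p\le T_*$,~$|\mathcal{E}|\le dn/2$ and the bound on~$Y_2$.
\end{proof}

\subsection{Summing over scales: proof of Proposition~\ref{prop_supply}}
\begin{proof}[Proof of Proposition~\ref{prop_supply}]
Let~$\eta:=\alpha/64$. Choose a power of two~$u_0$, depending only on~$\alpha$, such that
\[\frac{70}{\alpha}\sum_{u\in\{u_0,2u_0,4u_0,\ldots\}}u^{-1/4}\le\frac\eta2,\]
and set~$L:=u_0^{3/4}$. Fix~$j$ and let
\[t:=js,\qquad J:=1+\lceil p^{-1}\log(1/\eta)\rceil,\qquad t':=\max\{0,t-Js\}.\]
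We work on~$\Omega_j$, and call an event \textit{negligible} if its intersection with~$\Omega_j$ has probability at most~$C(j+1)^Ce^{-cn}$. By~\eqref{eq_regular}, we may assume that all blocks before time~$t$ are regular. We will remove eight groups of tracked edges, each of size at most~$\eta dn$ outside a negligible event. The remaining edges will form the set~$Q$.

\smallskip\noindent\textit{Step 1: old edges.} The \textit{date} of an edge at a given time is the time of its latest move, or zero if it has not moved. Call a tracked edge \textit{old} if its date at time~$t'$ is at most~$t'-2u_0T_*$. This date then lies in one of the disjoint intervals
\[I_u:=(t'-4uT_*,\ t'-2uT_*]\cap[0,\infty),\qquad u\in\{u_0,2u_0,4u_0,\ldots\}.\]
At most~$\log_2(j+1)$ of these are non-empty. For each non-empty one, let~$I_u':=(t'-2uT_*,\ t'-uT_*]$. The intervals~$I_u'$ are also disjoint from each other.

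Fix~$u$, and let~$\Gamma$ be the graph of Lemma~\ref{lem_moves} for~$I_u$. At the end of~$I_u$, the tracked edges with date in~$I_u$ occupy distinct edges of~$\Gamma$. Let~$\mathcal{E}_u$ consist of those without a heavy end, and apply Lemma~\ref{lem_life} to~$\mathcal{E}_u$ and~$I_u'$. Let~$Y_4$ be the total time in~$I_u'$ that alive edges spend with both ends of degree greater than~$\Delta u^{3/4}$. At any time, at most~$dn/(\Delta u^{3/4})$ vertices have such a degree. So Lemma~\ref{lem_moves}(b) gives
\[Y_4\le uT_*\big(31u^{-1/4}dn+\zeta\big).\]

An old edge with date in~$I_u$ either has a heavy end, or belongs to~$\mathcal{E}_u$ and is alive throughout~$I_u'$. In the second case it contributes at least~$uT_*$ to~$Y_1+Y_3+Y_4$. By the two lemmas, the number of old edges with date in~$I_u$ is at most
\[\frac{70}{\alpha}u^{-1/4}dn+\zeta_u+\zeta_u',\]
where~$\zeta_u$ and~$\zeta_u'$ are error terms for~$I_u$ and~$I_u'$. Their constants do not depend on~$u$. Since the intervals~$I_u$ are disjoint, successive conditioning gives
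\[\EE\Big[\exp\Big\{c\sum_u\zeta_u\Big\}\Big]\le C^{\log_2(j+1)},\]
and the same holds for the~$\zeta_u'$. Outside a negligible event, there are therefore at most~$\eta dn$ old edges.

\smallskip\noindent\textit{Step 2: degrees.} Apply Lemma~\ref{lem_moves} with~$u=u_0$ to the interval~$(t'-2u_0T_*,t']\cap[0,\infty)$. At time~$t'$, the tracked edges that are not old occupy distinct edges of the resulting graph~$\Gamma$. By part~(a), w.o.p.\ at most~$\eta dn$ of them have a heavy end. Let~$\mathcal{E}$ be the set of the others. At time~$t'$, each vertex meets at most~$600\Delta^2u_0\le600L^2\Delta^2$ edges of~$\mathcal{E}$. By part~(b), w.o.p.\ at most~$\eta dn$ edges of~$\mathcal{E}$ do not move in~$(t',t]$ and have both ends of degree greater than~$L\Delta$ at time~$t$.

\smallskip\noindent\textit{Step 3: infected edges.} If~$j=0$, all edges are infected and we are done. Assume that~$j\ge1$. On~$\Omega_j$, there are at most~$\rho n$ healthy vertices at times~$t'$ and~$t-s$. Consider the following five groups of edges of~$\mathcal{E}$. All bounds hold outside a negligible event.
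\begin{itemize}
\item[(i)] Edges that move in~$(t',t]$. Use~\eqref{eq_moves} with~$A=B=V$, together with~$J\le3p^{-1}\log(1/\eta)$ and~\eqref{eq_cond}. Their number is at most
\[2\omega(\rho+2Js)n+c_0dn\le13\log(1/\eta)\,c_0dn.\]
\item[(ii)] Edges that change from mixed to healthy in~$(t',t]$ before moving. By the bound on~$Y_2$ in Lemma~\ref{lem_life}, their number is at most~$c_0dn$ plus~$4/\alpha$ times the bound in~(i).
\item[(iii)] Edges that are healthy throughout~$[t',t-s]$. There are none if~$t'=0$. Otherwise, assign each edge of~$\mathcal{E}$ to one of its ends~$x$ at time~$t'$. For an edge of this group,~$\chi_{x,i}=0$ in the~$J-1$ blocks following~$t'$. These events are independent over~$x$ and have probability~$(1-p)^{J-1}\le\eta$. Since~$\mathcal{E}$ has bounded degrees and~$|\mathcal{E}|\le dn/2$, the group has at most~$\eta dn$ edges.
\item[(iv)] Edges that are mixed throughout~$[t-s,t]$. This block contains at most~$2sn$ recoveries, hence at most~$3\rho n$ infections. Apply Lemma~\ref{lem_drift} to~$\frac\lambda2\int X$ minus the number of infections, both counted from time~$t-s$. This gives~$\frac\lambda2\int_{t-s}^tX_r\,\mathrm{d}r\le4\rho n$. The group thus has at most~$8\rho n/(\lambda s)\le8c_0dn$ edges.
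\item[(v)] Edges for which one of the two ends at time~$t'$ recovers in~$[t-s,t]$. By comparison with independent marks, there are at most~$2sdn\le2c_0dn$ of them.
\end{itemize}
Choose~$c_0$, depending only on~$\alpha$, so that all five bounds are at most~$\eta dn$.

An edge of~$\mathcal{E}$ outside~(i)--(iii) does not move in~$(t',t]$ and is never healthy in~$[t-s,t]$. If it is also outside~(iv), it is infected at some time of this block. If it is also outside~(v), it is still infected at time~$t$.

Remove from the tracked edges these five groups, the old edges, and the two groups of Step~2. At least~$\alpha dn/4-8\eta dn=\alpha dn/8$ edges remain. At time~$t$ they are infected, each has an end of degree at most~$L\Delta$, and no vertex meets more than~$600L^2\Delta^2$ of them. The state at time~$t$ is therefore~$L$-supplied.
\end{proof}

\end{document}
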